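\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\Aut{\mathrm{Aut}}
\newcommand\Cay{\mathrm{Cay}}
\newcommand\D{\mathrm{D}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\rad{\mathrm{rad}}
\newcommand\ZZ{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The classification of unstable circulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is unstable if its direct product with $K_2$ has an automorphism that does not come from the two factors. We determine the unstable circulants of every order. A connected non-bipartite circulant $\mathrm{Cay}(\mathbb{Z}_n,S)$ is unstable if and only if $S$ satisfies one of two explicit periodicity conditions, or $n$ is even and the circulant is isomorphic to $\mathrm{Cay}(\mathbb{Z}_n,S+n/2)$. This solves a problem of Qin, Xia and Zhou, and shows that the sufficient conditions of Hujdurovi\'c, Mitrovi\'c and Morris are also necessary. The theorem holds for digraphs as well. We also find exactly the orders for which Wilson's conjecture on unstable circulant graphs is true.
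\end{abstract}

\maketitle

\section{Introduction}

This paper classifies the unstable circulants, as asked by Qin, Xia and Zhou~\cite{QXZ}. It also determines the orders for which the classification conjectured by Wilson~\cite{Wilson} is correct.

Groups and digraphs are finite, and abelian groups are written additively. For a subset $S$ of an abelian group $G$, the digraph $\Cay(G,S)$ has vertex set $G$ and arcs $(x,x+s)$ with $x\in G$ and $s\in S$. We call $\Cay(\ZZ_n,S)$ a \emph{circulant}, and a \emph{circulant graph} if $S=-S$ and $0\notin S$. Connectedness and bipartiteness refer to the underlying undirected graph, in which a loop counts as an odd cycle.

The \emph{canonical double cover} $\D(\Gamma)=\Gamma\times K_2$ of a digraph $\Gamma$ has vertex set $V(\Gamma)\times\ZZ_2$, with an arc from $(x,i)$ to $(y,i+1)$ whenever $(x,y)$ is an arc of $\Gamma$. Its automorphism group contains $\Aut(\Gamma)\times\ZZ_2$. Following Maru\v{s}i\v{c}, Scapellato and Zagaglia Salvi~\cite{MSZ}, one calls $\Gamma$ \emph{stable} if these two groups are equal, and \emph{unstable} if they are not. A circulant $\Cay(\ZZ_n,S)$ is \emph{vertex-determining}, or twin-free, if $S+h\ne S$ for all $h\neq0$. Circulants that are disconnected, bipartite or not vertex-determining are unstable for elementary reasons, apart from degenerate cases of very small order. The remaining unstable circulants are called \emph{nontrivially unstable}.

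Wilson~\cite{Wilson} gave four conditions that force a circulant graph $\Cay(\ZZ_n,S)$ of even order to be unstable. Two of them were later corrected, in~\cite{QXZ} and~\cite{HMM1}. Let $S_{\rm even}$ and $S_{\rm odd}$ be the sets of even and odd residues in $S$. As in~\cite[Theorem~1.4]{HMM1}, the graph has \emph{Wilson type} if one of the following holds:
\begin{enumerate}
\item[(C.1)] $S_{\rm even}+h=S_{\rm even}$ for some nonzero even $h\in\ZZ_n$;
\item[(C.2$'$)] $4\mid n$, and there is an odd $h$ such that $S_{\rm odd}+2h=S_{\rm odd}$ and $s+h\in S$ whenever $s\in S$ is congruent to $0$ or $-h$ modulo $4$;
\item[(C.3$'$)] for some subgroup $M$ of $\ZZ_n$, the set $R=\{s\in S\mid s+M\nsubseteq S\}$ is nonempty and, with $d=\gcd(R\cup\{n\})$, the number $n/d$ is even, $r/d$ is odd for all $r\in R$, and either $M\nsubseteq d\ZZ_n$ or $M\subseteq2d\ZZ_n$;
\item[(C.4)] $uS+n/2=S$ for some integer $u$ coprime to $n$.
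\end{enumerate}
By \emph{Wilson's conjecture} we mean the assertion that every nontrivially unstable circulant graph has Wilson type. Qin, Xia and Zhou~\cite{QXZ} found a counterexample of order $24$. They proved that a nontrivially unstable circulant graph can be neither arc-transitive nor of odd prime order, and they posed the following problem. Its version for digraphs is~\cite[Problem~1.5]{RWX}.

\begin{problem}\label{prob}
\emph{(\cite{QXZ})} Determine the nontrivially unstable circulants.
\end{problem}

The problem has been solved in several special cases. Fernandez and Hujdurovi\'c~\cite{FH} showed that there are no examples of odd order, and Morris~\cite{Morris} extended this to all abelian groups of odd order. Hujdurovi\'c, Mitrovi\'c and Morris settled order $2p$ with $p$ prime~\cite{HMM1} and valency at most $7$~\cite{HMM2}. Hujdurovi\'c and Kov\'acs~\cite{HK} settled order $2p^i$ with $p$ an odd prime, and Bychawski~\cite{Bychawski} settled square-free order. In the other direction, \cite{HMM1} gives three sufficient conditions for instability that go beyond Wilson's, and reports that they account for all examples of order at most $50$. Zhang~\cite{Zhang} refined these conditions and singled out the question of whether they account for all examples.

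We solve Problem~\ref{prob} completely. For an integer $e\geqslant0$ put
\[
\Omega_e=\{x\in\ZZ_n\mid\text{the order of $x$ is $2^e$ times an odd number}\}.
\]
This set is empty if $2^e\nmid n$.

\begin{theorem}\label{thm:main}
A connected non-bipartite circulant $\Gamma=\Cay(\ZZ_n,S)$ is unstable if and only if at least one of the following holds:
\begin{enumerate}[{\rm(U.1)}]
\item there are an odd prime $p$ dividing $n$ and an integer $e\geqslant1$ such that $s+n/p\in S$ for all $s\in S\setminus\Omega_e$;
\item $4\mid n$, and $s+\langle n/4\rangle\subseteq S\cup\Omega_1$ for all $s\in S\setminus\Omega_1$;
\item $n$ is even and $\Gamma\cong\Cay(\ZZ_n,S+n/2)$.
\end{enumerate}
\end{theorem}

The new part of the theorem is the necessity. For graphs, (U.1) with $\Omega_e\neq\emptyset$ and (U.2) are special cases of~\cite[Theorem~3.2]{HMM1}, and (U.3) is~\cite[Proposition~3.7]{HMM1}. Conditions (U.1) and (U.3) also appear in Zhang's list~\cite{Zhang}. So the question above has a positive answer, and two of the three conditions of~\cite{HMM1} already suffice.

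None of (U.1)--(U.3) can be omitted (Example~\ref{ex:three}). The isomorphism in (U.3) can always be taken to be a generalized multiplier (Lemma~\ref{lem:patch}), so all three conditions are arithmetic. Since isomorphism of circulants can be tested in polynomial time~\cite{EPiso,Muzychuk}, stability of a connected non-bipartite circulant can be decided in time polynomial in $n$. The theorem contains the result of~\cite{QXZ} on arc-transitive circulants (Remark~\ref{rem:arc}).

Our second result decides Wilson's conjecture for each order.

\begin{theorem}\label{thm:wilson}
Let $n=2^km$ with $m$ odd. Every nontrivially unstable circulant graph of order $n$ has Wilson type if and only if one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $k=0$ or $m=1$;
\item $k\in\{1,2\}$ and $m$ is square-free;
\item $k\in\{1,2\}$ and $m$ is a power of a prime congruent to $3$ modulo $4$.
\end{enumerate}
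\end{theorem}

The case $k=0$ is due to~\cite{FH}, and the case $k=1$ of (b) to~\cite{Bychawski}. For $k=1$, compare (c) with~\cite{HK}.

Our starting point is that of Hujdurovi\'c and Kov\'acs~\cite{HK}: stability is decided by a single basic set of a Schur ring over $\ZZ_n\times\ZZ_2$. They analyzed this set when $n$ is twice an odd number. We analyze it for all $n$, one prime at a time. What remains after this analysis is an isomorphism as in (U.3) that is valid only on a subgroup, and Lemma~\ref{lem:patch} turns it into an isomorphism on all of $\ZZ_n$.

Section~\ref{sec:pre} collects the tools. Section~\ref{sec:unstable} shows that (U.1)--(U.3) imply instability and gives examples. Theorems~\ref{thm:main} and~\ref{thm:wilson} are proved in Sections~\ref{sec:main} and~\ref{sec:wilson}.

\section{Preliminaries}\label{sec:pre}

Let $G$ be an abelian group and $p$ a prime. We write $G_p$ for the Sylow $p$-subgroup of $G$, and $x=x_p+x_{p'}$ for the decomposition of $x\in G$ into its $p$-part and its part of order coprime to $p$. The \emph{radical} of $Z\subseteq G$ is $\rad(Z)=\{g\in G\mid Z+g=Z\}$. For a subgroup $C$ we put $C^\#=C\setminus\{0\}$.

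\subsection{Schur rings}

Let $F\leqslant\Sym(G)$ contain all translations of $G$. The orbits of the stabilizer $F_0$ are the \emph{basic sets} of $F$. By a theorem of Schur they span a Schur ring over $G$; see~\cite[Chapter~IV]{Wielandt}. A union of basic sets is an \emph{$F$-set}, and a subgroup that is an $F$-set is an \emph{$F$-subgroup}. For $\gamma\in F$ and $x\in G$, the map $y\mapsto\gamma(x+y)-\gamma(x)$ lies in $F_0$. Hence
\begin{equation}\label{eq:Fset}
\gamma(x+Z)=\gamma(x)+Z\quad\text{for every $F$-set $Z$.}
\end{equation}
Parts (a) and (b) of the next lemma follow directly from~\eqref{eq:Fset}. Parts (c) and (d) are the multiplier theorems of Schur and Wielandt~\cite[Theorem~23.9]{Wielandt}.

\begin{lemma}\label{lem:schur}
Let $Z$ and $Z'$ be $F$-sets.
\begin{enumerate}[{\rm(a)}]
\item $Z+Z'$, $\langle Z\rangle$ and $\rad(Z)$ are $F$-sets. The $F$-subgroups are the blocks of $F$ that contain $0$.
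\item $|Z\setminus(Z+g)|$ depends only on the basic set containing $g$. If $Z$ is basic and $K$ is an $F$-subgroup, then $|Z\cap(z+K)|$ is the same for all $z\in Z$.
\item If $Z$ is basic and $u$ is coprime to $|G|$, then $uZ$ is basic. In particular, $uZ=Z$ if $uZ$ meets $Z$.
\item Let $p$ be a prime dividing $|G|$ and let $E=\{g\in G\mid pg=0\}$. Then
$\{pz\mid z\in Z,\ |Z\cap(z+E)|\not\equiv0\pmod p\}$
is an $F$-set.
\end{enumerate}
\end{lemma}

\subsection{Schur rings over cyclic groups}

A Schur ring over a cyclic group $C$ is \emph{normal} if all its automorphisms have the form $x\mapsto\lambda x+t$. It has \emph{rank two} if its basic sets are $\{0\}$ and $C^\#$. The basic sets of a tensor product are the products of basic sets of the factors, and its automorphism group is the direct product of those of the factors. The following structure theorem is due to Leung and Man~\cite{LM} and to Evdokimov and Ponomarenko~\cite{EPnormal}. We take it from~\cite[Theorem~4.1]{EPschur}.

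\begin{proposition}\label{prop:LM}
Every Schur ring over a cyclic group $C$ satisfies one of the following:
\begin{enumerate}[{\rm(a)}]
\item there are subgroups $0\neq L'\leqslant U'\neq C$, both unions of basic sets, such that every basic set outside $U'$ is a union of cosets of $L'$;
\item $C=C_0\times C_1\times\dots\times C_r$ with $r\geqslant0$, and the ring is the tensor product of a normal Schur ring over $C_0$ (which may be trivial) and Schur rings of rank two over $C_1,\dots,C_r$.
\end{enumerate}
\end{proposition}

We use it only through the next lemma.

\begin{lemma}\label{lem:section}
Let $F\leqslant\Sym(G)$ contain the translations of the abelian group $G$. Let $Y$ be a basic set such that $U=\langle Y\rangle$ is cyclic, and put $L=\rad(Y)$. Then there is a decomposition $U/L=C_0\times C_1\times\dots\times C_r$ into factors of pairwise coprime orders with the following properties.
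\begin{enumerate}[{\rm(a)}]
\item $Y/L=Y_0\times C_1^\#\times\dots\times C_r^\#$, where $Y_0$ consists of generators of $C_0$.
\item Suppose that $\alpha\in F_0$, or that $G$ is cyclic and $\alpha\in\Sym(G)$ fixes $0$ and $\alpha F\alpha^{-1}$ contains the translations. Then $\alpha$ induces a permutation of $U/L$. This permutation acts coordinatewise, and on $C_0$ it is multiplication by an integer $\mu$ coprime to $|G|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $U$ and $L$ are $F$-subgroups. Let $\overline F$ be the group induced on $U/L$ by the setwise stabilizer of $U$ in $F$. Then $Y/L$ is a basic set of $\overline F$ that generates $U/L$ and has trivial radical. So the Schur ring of $\overline F$ does not satisfy Proposition~\ref{prop:LM}(a), and we obtain a decomposition as in Proposition~\ref{prop:LM}(b). The factors have coprime orders because $U/L$ is cyclic. As $Y/L$ generates $U/L$, it has the form $Y_0\times C_1^\#\times\dots\times C_r^\#$, where $\langle Y_0\rangle=C_0$ and $\rad(Y_0)=0$.

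The elements of $\overline F$ act coordinatewise, and they act on $C_0$ by maps $x\mapsto\lambda x+t$. The coefficients $\lambda$ that occur form a group $\Lambda$ of units modulo $N=|C_0|$, and $Y_0$ is an orbit of $\Lambda$. Thus $Y_0$ consists of generators, which proves (a).

In (b), $\alpha$ maps each block system of $F$ to a block system of $\alpha F\alpha^{-1}$, hence to the set of cosets of a subgroup. Under either hypothesis it follows that $\alpha(U)=U$ and that $\alpha$ permutes the cosets of $L$. Let $\overline\alpha$ be the induced permutation of $U/L$, and let $\rho$ be the translation by a generator $(c_0,\dots,c_r)$ of $U/L$. Then $\overline\alpha^{-1}\rho\,\overline\alpha$ is a full cycle lying in $\overline F$. So it equals $(g_0,\dots,g_r)$, where $g_i$ is a full cycle on $C_i$. By the Chinese remainder theorem,
\[
\overline\alpha^{-1}(j_0c_0,\dots,j_rc_r)=(g_0^{j_0}(0),\dots,g_r^{j_r}(0))
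\]
for all integers $j_0,\dots,j_r$. Hence $\overline\alpha$ acts coordinatewise, and it remains to show that $g_0$ is a translation.

Write $g_0(x)=\lambda x+t$. Since $g_0$ induces a full cycle on each quotient of $C_0$, we have $\lambda\equiv1\pmod p$ for each prime $p\mid N$, and $\lambda\equiv1\pmod4$ if $4\mid N$. The units satisfying these congruences form a direct product of cyclic $p$-groups, one for each $p\mid N$. If the factor for $p$ is nontrivial, then its subgroup of order $p$ is $1+(N/p)\ZZ_N$. So if $\lambda\neq1$, then $\Lambda$ contains $1+(N/p)\ZZ_N$ for some $p$, and $(N/p)C_0\leqslant\rad(Y_0)$. This is impossible, and therefore $\lambda=1$.
\end{proof}

\subsection{Generalized multipliers}

For each prime power $p^k$ exactly dividing $n$, identify the Sylow $p$-subgroup of $\ZZ_n$ with $\ZZ_{p^k}$. Following Muzychuk~\cite{Muzychuk}, a \emph{generalized multiplier} of $\ZZ_n$ is a map $\tau$ that acts on each Sylow component separately, by a rule
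\[
\sum_{t=0}^{k-1}\xi_tp^t\mapsto\sum_{t=0}^{k-1}\mu_t\xi_tp^t\qquad(0\leqslant\xi_t<p),
\]
where the integers $\mu_t$ are coprime to $p$. By considering the lowest digit in which $x_p$ and $y_p$ differ, one sees that
\begin{equation}\label{eq:order}
\tau(x)-\tau(y)\text{ has the same order as }x-y.
\end{equation}
In particular $\tau$ is a permutation, and $\tau(x+n/2)=\tau(x)+n/2$ if $n$ is even.

Muzychuk~\cite{Muzychuk} proved that isomorphic circulants are related by a generalized multiplier. We need a stronger statement, in which one generalized multiplier replaces a map that is an isomorphism on different subgroups for different connection sets. The idea of assembling a permutation from multipliers on sections is also used in~\cite{EPcoset}.

\begin{lemma}\label{lem:patch}
Let $\alpha$ be a permutation of $\ZZ_n$ fixing $0$. There is a generalized multiplier $\tau$ with the following property. If $T\subseteq\ZZ_n$ satisfies
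\begin{equation}\label{eq:local}
\alpha(x+T)=\alpha(x)+\alpha(T)\quad\text{for all }x\in\langle T\rangle,
\end{equation}
then $\tau(x+T)=\tau(x)+\alpha(T)$ for all $x\in\ZZ_n$.
\end{lemma}

\begin{proof}
For each $p$ and $t$, regard $p^t\in\ZZ_{p^k}$ as an element of $\ZZ_n$. If $\alpha(p^t)_p$ has the same order as $p^t$, choose $\mu_t$ coprime to $p$ with $\alpha(p^t)_p=\mu_tp^t$. Otherwise put $\mu_t=1$. This defines $\tau$.

\smallskip
\textit{Claim}: Let $L\leqslant W\leqslant\ZZ_n$ and let $\mu$ be coprime to $n$. If $\alpha(w)\in\mu w+L$ for all $w\in W$, then $\tau(x+w)-\tau(x)\in\mu w+L$ for all $x\in\ZZ_n$ and $w\in W$.
\smallskip

It suffices to check this in each Sylow component. Write $W_p=\langle p^i\rangle$ and $L_p=\langle p^j\rangle$ with $0\leqslant i\leqslant j\leqslant k$. For $i\leqslant t<j$ we have $\alpha(p^t)_p\equiv\mu p^t\pmod{p^j}$. So $\alpha(p^t)_p$ has the same order as $p^t$, and $\mu_tp^t\equiv\mu p^t\pmod{p^j}$. The last congruence holds trivially for $t\geqslant j$. The digits $\xi_t$ of $x_p$ and $\xi'_t$ of $(x+w)_p$ agree for $t<i$. Hence
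\[
(\tau(x+w)-\tau(x))_p=\sum_{t\geqslant i}(\xi'_t-\xi_t)\mu_tp^t\equiv\mu\sum_{t\geqslant i}(\xi'_t-\xi_t)p^t\equiv\mu w_p\pmod{p^j},
\]
which proves the claim.

Now let $T$ satisfy~\eqref{eq:local}, and put $V=\langle T\rangle$. The elements of $V$ are the sums of elements of $T$, so $\alpha(V)=\langle\alpha(T)\rangle$. This subgroup has order $|V|$ and therefore equals $V$. Thus $\alpha$ restricts to an isomorphism from $\Cay(V,T)$ to $\Cay(V,\alpha(T))$. Put $F=\Aut(\Cay(V,T))$. Then $T$ is an $F$-set, and Lemma~\ref{lem:section}(b) applies to the restriction of $\alpha$ to $V$.

Let $Y\subseteq T$ be a basic set, and use the notation of Lemma~\ref{lem:section}. Only the residue of $\mu$ modulo $|C_0|$ matters, so we may take $\mu$ coprime to $n$. The set $\alpha(Y)$ is a union of cosets of $L$, and
\begin{equation}\label{eq:image}
\alpha(Y)/L=\mu Y_0\times C_1^\#\times\dots\times C_r^\#.
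\end{equation}
Moreover, the claim applies to the preimage $W$ of $C_0$ in $U$.

Let $x\in\ZZ_n$, $y\in Y$ and $d=\tau(x+y)-\tau(x)$. By~\eqref{eq:order}, $d$ and $y$ generate the same subgroup. Hence $d\in U$, and the image of $d$ in $C_i$ is nonzero for each $i\geqslant1$. If a prime $p$ divides $|C_0|$, then $y_p\in W$, and the claim gives
\[
d_p=(\tau(x+y_p)-\tau(x))_p\in\mu y_p+L.
\]
So the image of $d$ in $C_0$ is $\mu$ times that of $y$. Now~\eqref{eq:image} shows that $d\in\alpha(Y)$. Therefore $\tau(x+T)\subseteq\tau(x)+\alpha(T)$, and the two sides have the same size.
\end{proof}

\section{Unstable circulants}\label{sec:unstable}

In this section and the next, $\Gamma=\Cay(\ZZ_n,S)$ is connected and non-bipartite. Put $G=\ZZ_n\times\ZZ_2$ and $a=(0,1)$, and identify $\ZZ_n$ with the subgroup $H=\ZZ_n\times\{0\}$. Then $\D(\Gamma)=\Cay(G,S+a)$. Let $A=\Aut(\D(\Gamma))$, so that $S+a$ is an $A$-set, and let $X$ be the basic set of $A$ containing $a$.

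If $n$ is even, we write $b=n/2$ and $B=\{0,b\}$. For a prime $p\mid n$ and $Z\subseteq G$ put
\[
\partial_pZ=\{z\in Z\mid z+\langle n/p\rangle\nsubseteq Z\}.
\]
In this notation (U.1) says that $\partial_pS\subseteq\Omega_e$ for some odd prime $p\mid n$ and some $e\geqslant1$.

The following reformulation of stability is the one used in~\cite{HK}.

\begin{lemma}\label{lem:X}
$H$ is an $A$-subgroup, and $\Gamma$ is stable if and only if $X=\{a\}$.
\end{lemma}

\begin{proof}
The cover $\D(\Gamma)$ is connected and bipartite with parts $H$ and $H+a$. This gives the first assertion. By~\eqref{eq:Fset}, $X=\{a\}$ if and only if $\gamma(x+a)=\gamma(x)+a$ for all $\gamma\in A$ and $x\in G$. Since every $\gamma\in A$ preserves or interchanges the two parts, this is equivalent to $A=\Aut(\Gamma)\times\ZZ_2$.
\end{proof}

The automorphisms in the next proof are those of~\cite{HMM1}. We include the verification because we allow digraphs.

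\begin{lemma}\label{lem:suff}
Each of {\rm(U.1)--(U.3)} implies that $\Gamma$ is unstable.
\end{lemma}

\begin{proof}
In each case we find $\gamma\in A$ with $\gamma(a)\neq\gamma(0)+a$. For $e\geqslant1$, the set
\[
J_e=\Omega_0\cup\dots\cup\Omega_{e-1}\cup(\Omega_e+a)
\]
is a subgroup of $G$ that does not contain $a$.

Assume (U.1). Let $\gamma$ add $n/p$ to each element of $J_e$ and fix all other elements. Consider an arc $(x,y)$ with $y-x=s+a$. If $s\in\Omega_e$, then $x$ and $y$ lie in the same coset of $J_e$, so $\gamma(y)-\gamma(x)=s+a$. Otherwise $\gamma(y)-\gamma(x)\in s+\langle n/p\rangle+a\subseteq S+a$. Thus $\gamma\in A$. It fixes $a$ and moves $0$.

Assume (U.2). Let $\gamma$ add $n/4$ on $J_1$, subtract $n/4$ on $J_1+n/4$, and fix all other elements. It permutes the cosets of $J_1$. Arcs with $s\in\Omega_1$ are preserved as before. If $s\notin\Omega_1$, then $x$ and $y$ lie in different cosets of $J_1$, and so do their images. Hence $\gamma(y)-\gamma(x)\in(s+\langle n/4\rangle+a)\setminus J_1\subseteq S+a$. Again $\gamma\in A$ fixes $a$ and moves $0$.

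Assume (U.3), and let $\alpha\colon\Gamma\to\Cay(\ZZ_n,S+b)$ be an isomorphism. Put $\gamma(x)=\alpha(x)$ and $\gamma(x+a)=\alpha(x)+b+a$ for $x\in H$. Then $\gamma\in A$ and $\gamma(a)=\gamma(0)+a+b$.
\end{proof}

The analogue of (U.1) for $p=2$ is already covered by (U.3), as Zhang~\cite{Zhang} observed for graphs.

\begin{lemma}\label{lem:two}
If $n$ is even and $\partial_2S\subseteq\Omega_e$ for some $e\geqslant2$, then {\rm(U.3)} holds.
\end{lemma}

\begin{proof}
If $\Omega_e=\emptyset$, then $S+b=S$. Otherwise $V'=\Omega_0\cup\dots\cup\Omega_{e-1}$ is a subgroup of index $2$ in $V=V'\cup\Omega_e$, and $b\in V'$. Choose $\varepsilon\colon\ZZ_n\to\{0,1\}$ that is constant on each coset of $V'$ and nonconstant on each coset of $V$. Then $\alpha(x)=x+\varepsilon(x)b$ is a permutation. For $s\in S\cap\Omega_e$ we have $\alpha(x+s)-\alpha(x)=s+b$. For the other $s\in S$ this difference lies in $\{s,s+b\}\subseteq S+b$.
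\end{proof}

\begin{example}\label{ex:three}
The following three graphs are nontrivially unstable, and each satisfies exactly one of (U.1)--(U.3).

The graph $\Cay(\ZZ_{18},\{\pm2,\pm4,\pm8,9\})$ satisfies (U.1) with $p=3$ and $e=1$. It fails (U.3) because $0\in S+9$.

The graph $\Cay(\ZZ_{24},\{\pm2,\pm3,\pm8,\pm9,\pm10\})$ from~\cite{QXZ} satisfies (U.2). It fails (U.1) because $8\in\partial_3S\cap\Omega_0$. It fails (U.3) by Lemma~\ref{lem:patch} and~\eqref{eq:order}, since $S$ has elements of order $3$ and $S+12$ has none.

The graph $\Cay(\ZZ_{10},\{\pm1,\pm2\})$ satisfies (U.3) because $3S=S+5$. It fails (U.1) because $2\in\partial_5S\cap\Omega_0$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We keep the notation of Section~\ref{sec:unstable}. Basic sets are those of $A$ unless stated otherwise, and each of them lies in $H$ or in $H+a$. For a prime $p\mid n$, the \emph{$p$-level} of $x\in G$ is the least integer $e\geqslant1$ such that $p^ex_p=0$. If $e\geqslant2$, then $p^{e-1}x_p$ generates $\langle n/p\rangle$. Note that if $z\in\partial_pZ$ for an $A$-set $Z$, then $z\in\partial_pZ'$ for the basic set $Z'$ containing $z$.

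\begin{lemma}\label{lem:level}
Let $p$ be a prime dividing $n$, let $Z$ be a basic set, and let $z\in\partial_pZ$ have $p$-level $e$. Put $W=\{py\mid y\in\partial_pZ\}$. Then:
\begin{enumerate}[{\rm(a)}]
\item all elements of $\partial_pZ$ have $p$-level $e$;
\item $W$ is an $A$-set;
\item if $e\geqslant2$ and $(p,e)\neq(2,3)$, then $pz\in\partial_pW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=\langle n/p\rangle$, and let $q$ be the largest divisor of $|G|$ coprime to $p$.

(a) Suppose that $y,y'\in Z$ and that the $p$-level $f$ of $y'$ exceeds that of $y$. Each integer $u\equiv1\pmod{p^{f-1}q}$ is coprime to $|G|$ and satisfies $uy=y$. So $uZ=Z$ by Lemma~\ref{lem:schur}(c). The elements $uy'$ fill the coset $y'+P$, whence $y'\notin\partial_pZ$. Thus every element of $\partial_pZ$ has the least $p$-level occurring in $Z$.

(b) Let $E=\{g\in G\mid pg=0\}$. Since $Z$ lies in one coset of $H$, we have $Z\cap(y+E)=Z\cap(y+P)$ for $y\in Z$. The size of this set is coprime to $p$ exactly when $y\in\partial_pZ$. Now apply Lemma~\ref{lem:schur}(d).

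(c) By (a), the $p$-part of each element of $W$ has order $p^{e-1}$. If $e=2$, then $pz+P$ contains an element with trivial $p$-part, and we are done. Let $e\geqslant3$ and suppose that $pz+P\subseteq W$. Then $py=pz+p^{e-1}z_p$ for some $y\in Z$. The element $y-z-p^{e-2}z_p$ lies in $H\cap E=P$. Hence $y=uz$ for an integer $u$ with $u\equiv1\pmod q$ and $u\equiv1+p^{e-2}\pmod{p^{e-1}}$, and so $uZ=Z$. As $(p,e)\neq(2,3)$, the binomial theorem gives $u^p\equiv1+p^{e-1}\pmod{p^e}$. Therefore the elements $u^{pj}z$ of $Z$ fill $z+P$, contrary to $z\in\partial_pZ$.
\end{proof}

We first deal with the odd primes.

\begin{lemma}\label{lem:odd}
If {\rm(U.1)} fails, then $X\subseteq G_2$.
\end{lemma}

\begin{proof}
Let $p$ be an odd prime dividing $n$, and let $N$ be the sum of all $A$-subgroups of order coprime to $p$. This is an $A$-subgroup of order coprime to $p$. It suffices to show that $a\in N$, for then $X\subseteq N$.

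We claim that $z_{p'}\in N$ whenever $Z$ is an $A$-set and $z\in\partial_pZ$. We may assume that $Z$ is basic, and we use induction on the $p$-level $e$ of $z$. Let $W$ be as in Lemma~\ref{lem:level}. If $e=1$, then $\langle W\rangle$ has order coprime to $p$, so $pz\in N$. If $e\geqslant2$, then $pz\in\partial_pW$ has $p$-level $e-1$, so $(pz)_{p'}\in N$ by induction. In both cases $pz_{p'}\in N$, and hence $z_{p'}\in N$.

Applying the claim to $S+a$ and taking $2$-parts, we get $s_2+a\in N$ for every $s\in\partial_pS$. Since (U.1) fails, $\partial_pS$ is not contained in any $\Omega_e$ with $e\geqslant1$. So either some $s\in\partial_pS$ has $s_2=0$, or there are $s,s'\in\partial_pS$ such that $s'_2$ has smaller order than $s_2$. In the first case $a\in N$. In the second, $s'_2\in\langle2s_2\rangle=\langle2(s_2+a)\rangle\leqslant N$, and again $a\in N$.
\end{proof}

The next two lemmas deal with the prime $2$. Suppose that $\{a\}\neq X\subseteq G_2$. Then $\langle X\rangle\cap H$ is a nontrivial $A$-subgroup of the cyclic $2$-group $H_2$. In particular $n$ is even. Let $K$ be the smallest nontrivial $A$-subgroup of $H_2$. In both lemmas, ``level'' means $2$-level.

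\begin{lemma}\label{lem:four}
If $\{a\}\neq X\subseteq G_2$ and $|K|\geqslant4$, then {\rm(U.2)} holds.
\end{lemma}

\begin{proof}
By the choice of $K$, every $A$-subgroup that contains $b$ contains $K$.

Let $Y$ be the basic set containing a generator of $K$. Then $\langle Y\rangle=K$, and $\rad(Y)=0$ because $\rad(Y)$ is a proper $A$-subgroup of $K$. The decomposition of the $2$-group $K$ in Lemma~\ref{lem:section} has only one nontrivial factor. If this were $C_0$, then $A_0$ would act on $K$ by multiplications, and $B$ would be an $A$-subgroup. Hence $Y=K^\#$, that is, $K^\#$ is a basic set.

\smallskip
\textit{Claim 1}: For every basic set $Z$, all elements of $\partial_2Z$ have level $1$.
\smallskip

Take a counterexample $z\in\partial_2Z$ of least level $e\geqslant2$. By Lemma~\ref{lem:level}(c) we have $e\in\{2,3\}$. The set $W$ of that lemma is a nonempty $A$-set contained in $\Omega_{e-1}$. So $\langle W\rangle$ if $e=2$, or $\langle W+W\rangle$ if $e=3$, is an $A$-subgroup whose Sylow $2$-subgroup is $B$. It contains $b$ but not $K$, a contradiction.

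\smallskip
\textit{Claim 2}: If $Z\subseteq H+a$ is basic and $Z+K\neq Z$, then $Z$ or $(Z+K)\setminus Z$ is contained in $\Omega_1+a$.
\smallskip

Since $\rad(Z)$ does not contain $K$, it does not contain $b$. Thus $\partial_2Z\neq\emptyset$, and $Z$ has an element of level $1$ by Claim~1. Let $\mathcal U$ be the set of odd integers that are congruent to $1$ modulo the odd part of $n$. They fix every element of level $1$, so $uZ=Z$ for all $u\in\mathcal U$.

By Lemma~\ref{lem:schur}(b), $r=|Z\cap(z+K)|$ is independent of $z\in Z$, and $r<|K|$. Write $z\in Z$ as $y+a+h$ with $y\in\Omega_0$ and $h\in H_2$. If $h\notin K$, then $h+K$ consists of odd multiples of $h$, and invariance under $\mathcal U$ gives $z+K\subseteq Z$, which is false. Therefore
\[
Z=\bigcup_{y\in I}(y+a+D_y),
\]
where $I\subseteq\Omega_0$, and each $D_y$ is an $r$-element subset of $K$ invariant under multiplication by odd integers.

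This invariance implies that $D_y\setminus B$ is a union of cosets of $B$. So $|D_y\setminus(D_y+b)|$ is $1$ if $r$ is odd and $0$ if $r$ is even. As $Z+b\neq Z$, we obtain $|Z\setminus(Z+b)|=|I|$. Since $K^\#$ is basic, Lemma~\ref{lem:schur}(b) gives $|Z\setminus(Z+g)|=|I|$ for all $g\in K^\#$. Summing over $g$ yields
\[
|I|(|K|-1)=\sum_{y\in I}\sum_{g\in K}|D_y\setminus(D_y+g)|=|I|\,r(|K|-r).
\]
Hence $r=1$ or $r=|K|-1$. Put $Z'=Z$ in the first case and $Z'=(Z+K)\setminus Z$ in the second. Then $Z'$ is an $A$-set with exactly one element in each coset $y+a+K$, $y\in I$. This element is fixed by $\mathcal U$, so it is $y+a$ or $y+a+b$.

Consequently the Sylow $2$-subgroup of $\langle Z'\rangle$ lies in $\langle a,b\rangle$. It does not contain $K$, and so it does not contain $b$. If $y+a\in Z'$ for some $y\in I$, then this Sylow subgroup is $\langle a\rangle$. In that case $X\subseteq\langle Z'\rangle\cap G_2=\langle a\rangle$, contrary to $X\neq\{a\}$. Thus $Z'\subseteq\Omega_1+a$, which proves Claim~2.

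\smallskip
Now let $s\in S\setminus\Omega_1$, and let $Z\subseteq S+a$ be the basic set containing $s+a$. By Claim~2 we have $Z+K\subseteq Z\cup(\Omega_1+a)$. Hence $s+K\subseteq S\cup\Omega_1$, and (U.2) follows because $n/4\in K$.
\end{proof}

\begin{lemma}\label{lem:b}
If $\{a\}\neq X\subseteq G_2$ and $|K|=2$, then {\rm(U.3)} holds.
\end{lemma}

\begin{proof}
Here $\{b\}$ is a basic set, so every element of $A$ commutes with the translation by $b$. Put $S_0=S\cap(S+b)$ and $S_1=S\setminus S_0=\partial_2S$. Then $S_1+a$ is an $A$-set. Each basic set $Z\subseteq S_1+a$ satisfies $\partial_2Z=Z$, so its elements have a common level by Lemma~\ref{lem:level}(a). In view of Lemma~\ref{lem:two}, we may assume that $S_1+a$ contains a basic set of level $1$, or two basic sets of levels $e>f\geqslant2$.

\smallskip
\textit{Claim}: $X=\{a,a+b\}$.
\smallskip

If $Z\subseteq S_1+a$ is a basic set of level $1$, then $\langle Z\rangle+B$ is an $A$-subgroup with Sylow $2$-subgroup $\langle a,b\rangle$. It contains $a$ and hence $X$. As $X\subseteq G_2\cap(H+a)$, the claim follows in this case.

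Now let $Z,Z'\subseteq S_1+a$ be basic sets of levels $e>f\geqslant2$, and put $U=\langle Z\rangle$ and $U'=\langle Z'\rangle$. The Sylow $2$-subgroup of $U$ is $\langle h+a\rangle$, where $h\in H_2$ has order $2^e$. So $U$ is cyclic. Its involution $b$ is not in $L=\rad(Z)$, and hence $|L|$ is odd. Apply Lemma~\ref{lem:section} to $Z$. The Sylow $2$-subgroup of $U/L$ cannot lie in a factor $C_i$ with $i\geqslant1$, because $Z$ would then have an element with $2$-part $b$. So it lies in $C_0$. Therefore, for each $\delta\in A_0$ there is an odd integer $u$ such that
\begin{equation}\label{eq:linear}
\delta(y)_2=uy_2\quad\text{for all }y\in U.
\end{equation}
The same statement holds for $U'$.

Let $h'\in H_2$ have order $2^f$. Then $\pm h'\in\langle2h\rangle\leqslant U$ and $a\pm h'\in U'$. Let $\gamma\in A_0$, and recall that $\gamma(a)\in X\subseteq G_2$. Apply~\eqref{eq:linear} for $U$ to the map $y\mapsto\gamma(a+y)-\gamma(a)$, and for $U'$ to $\gamma$. We obtain odd integers $u$ and $v$ such that
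\[
\gamma(a)\pm uh'=\gamma(a\pm h')_2=a\pm vh'
\]
for both choices of sign. Adding the two equations gives $2\gamma(a)=0$. Thus $\gamma(a)\in\{a,a+b\}$, and the claim is proved.

\smallskip
Choose $\gamma\in A_0$ with $\gamma(a)=a+b$, and let $\alpha$ be its restriction to $H$. By the claim and~\eqref{eq:Fset}, there is a function $c\colon H\to B$ such that
\[
\gamma(x+a)=\alpha(x)+c(x)+a\quad(x\in H),\qquad c(0)=b.
\]
The out-neighborhood of $x+a$ in $\D(\Gamma)$ is $x+S$, so $\alpha(x+S)=\alpha(x)+S+c(x)$. Since $\alpha$ commutes with the translation by $b$, it follows that
\begin{equation}\label{eq:S01}
\alpha(x+S_0)=\alpha(x)+S_0,\qquad\alpha(x+S_1)=\alpha(x)+S_1+c(x).
\end{equation}

Let $s\in S_1$ and $d=\alpha(x+s)-\alpha(x)$. Then $d+c(x)\in S_1$ by~\eqref{eq:S01}, so $d+c(x)+b\notin S$. On the other hand, $\gamma$ maps the arc $(x,x+s+a)$ to an arc, which means that $d+c(x+s)\in S$. Hence $c(x+s)=c(x)$. It follows that $c(x)=b$ for all $x\in\langle S_1\rangle$.

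Thus $S_0$ and $S_1$ both satisfy~\eqref{eq:local}, with $\alpha(S_0)=S_0=S_0+b$ and $\alpha(S_1)=S_1+b$. Lemma~\ref{lem:patch} provides a permutation $\tau$ such that $\tau(x+S)=\tau(x)+S+b$ for all $x\in\ZZ_n$. This is an isomorphism from $\Gamma$ to $\Cay(\ZZ_n,S+b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sufficiency is Lemma~\ref{lem:suff}. Suppose that $\Gamma$ is unstable and that (U.1) fails. Lemmas~\ref{lem:X} and~\ref{lem:odd} give $\{a\}\neq X\subseteq G_2$. Then (U.2) or (U.3) holds by Lemmas~\ref{lem:four} and~\ref{lem:b}.
\end{proof}

\begin{remark}\label{rem:arc}
We recover the theorem of~\cite{QXZ}, extended to digraphs in~\cite{RWX}, that no nontrivially unstable circulant is arc-transitive. Let $\Gamma$ be connected, non-bipartite, vertex-determining and arc-transitive. If $n$ is odd, then (U.1)--(U.3) clearly fail. Let $n$ be even, and apply Lemma~\ref{lem:section} to the basic set $S$ of $\Aut(\Gamma)$. Since $S$ contains an even residue, we get $\ZZ_n=C'\times C$ and $S=S'\times C^\#$, where $|C|\geqslant4$ is even and coprime to $|C'|$.

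Fix $y\in S'$. If $4\mid n$, then (U.2) fails for $s=y+n/4$, as $y\notin S\cup\Omega_1$. Condition (U.3) fails by Lemma~\ref{lem:patch} and~\eqref{eq:order}, as $y\in S+n/2$ and $S$ has no element of the same order as $y$. Finally let $p\mid n$ be an odd prime. If $p$ divides $|C|$, then $y+n/p\in\partial_pS\cap\Omega_0$. Otherwise $\partial_pS=\partial_pS'\times C^\#$ is nonempty and meets $\Omega_e$ for at least two values of $e$. So (U.1) fails too.
\end{remark}

\section{Proof of Theorem~\ref{thm:wilson}}\label{sec:wilson}

In this section $\Gamma=\Cay(\ZZ_n,S)$ is a circulant graph, and $n=2^km$ with $m$ odd. We continue to write $b=n/2$ when $n$ is even.

\begin{lemma}\label{lem:C3}
Suppose that $\Gamma$ is vertex-determining and that $\partial_pS\subseteq\Omega_e$, where $p$ is a prime dividing $n$, $e\geqslant1$, and $e\geqslant2$ if $p=2$. Then {\rm(C.3$'$)} holds.
\end{lemma}

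\begin{proof}
Take $M=\langle n/p\rangle$. Then $R=\partial_pS$ is nonempty. The Sylow $2$-subgroup of $\langle R\rangle=d\ZZ_n$ has order $2^e$, and it is generated by the $2$-part of any $r\in R$. So $n/d$ is even and $r/d$ is odd. If $M\leqslant d\ZZ_n$, then $M\leqslant2d\ZZ_n$, because $p$ is odd or $e\geqslant2$.
\end{proof}

\begin{lemma}\label{lem:notW}
Let $n$ be even, and let $y\in S$ have odd order. Suppose that $y\in\partial_pS$ for every prime $p\mid n$, and that $y+n/4\notin S$ if $k=2$. Then $\Gamma$ is non-bipartite and vertex-determining, and it satisfies none of {\rm(C.1)}, {\rm(C.2$'$)} and {\rm(C.3$'$)}.
\end{lemma}

\begin{proof}
The element $y$ gives an odd cycle. By hypothesis, $S$ contains no coset $y+M$ with $M$ a nontrivial subgroup. This shows that $\Gamma$ is vertex-determining, and it excludes (C.1) because $y$ is an even residue. It also excludes (C.3$'$), where all elements of $R$ have even order, so that $y\notin R$.

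Suppose that (C.2$'$) holds. As $y\equiv0\pmod4$, we get $y+jh\in S$ for all odd $j$. If $k=2$, this gives $y+n/4\in S$. If $k\geqslant3$, then applying (C.2$'$) to $y+(4j-1)h$ gives $y+\langle4h\rangle\subseteq S$, where $4h\neq0$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wilson}]
First assume that $n$ is as in (a), (b) or (c), and let $\Gamma$ be nontrivially unstable. We go through the three conditions of Theorem~\ref{thm:main}. If (U.1) holds, then $\Omega_e\neq\emptyset$ because $\Gamma$ is vertex-determining. So $n$ is even, and Lemma~\ref{lem:C3} gives (C.3$'$).

Suppose that (U.2) holds. If $k=2$, then $\Omega_1$ consists of the residues congruent to $2$ modulo $4$, and (C.2$'$) holds with $h=n/4$. Otherwise $m=1$ and $\Omega_1=\{b\}$. Put $M=\langle n/4\rangle$. Then $S\setminus M$ is a union of cosets of $M$, and $S\cap M\subseteq\{b\}$ since $0\notin S$. As $\Gamma$ is vertex-determining, $b\in S$. Thus (C.3$'$) holds with $R=\{b\}$.

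Suppose that (U.3) holds. By Lemma~\ref{lem:patch}, there is a generalized multiplier $\tau$ with $\tau(x+S)=\tau(x)+S+b$ for all $x$. In case (b), each Sylow subgroup of $\ZZ_n$ has prime order or order $4$. Then $\tau$ is multiplication by a unit, and (C.4) holds.

In the remaining cases put $T=\partial_2S$. This set is nonempty, $T=-T$, and $T\cap(T+b)=\emptyset$. Since $\tau$ commutes with the translation by $b$, it is an isomorphism from $\Cay(\ZZ_n,T)$ to $\Cay(\ZZ_n,T+b)$, and $\tau^j(T)=T+jb$ for $j\geqslant0$. Let $s\in T$, and let $Y\subseteq T$ be the basic set of $\Aut(\Cay(\ZZ_n,T))$ containing $s$. Lemma~\ref{lem:section} gives an integer $\mu$ coprime to $n$ with $\tau^j(Y)=\mu^jY$ for all $j\geqslant0$. Hence $\mu^js\in T+jb$, and so $\mu^js\neq\pm s$ for all odd $j$. Therefore the group of units modulo the order of $s$, taken modulo $\pm1$, has even order. In case (c) this forces $s\in\Omega_2$. So $T\subseteq\Omega_2$, and Lemma~\ref{lem:C3} applies.

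Now let $m=1$, and choose $s\in T$ of largest order, so that $\langle Y\rangle=\langle T\rangle$. We have $\rad(Y)=0$ because $Y+b\neq Y$. Also $b\notin Y$, because $\tau$ fixes $b$. By Lemma~\ref{lem:section}, the $2$-group $\langle T\rangle$ is the factor $C_0$, and $\tau$ acts on it as multiplication by $\mu$. Thus $\mu T=T+b$ and $\mu^2T=T$. Changing the sign of $\mu$ if necessary, we may assume that $\mu-1$ is $2^j$ times an odd number, with $j\geqslant2$. Let $t\in T$ have order $2^e$. As $\mu t\neq t$, we have $e\geqslant j+1$. If $e\geqslant j+2$, then $t+b=\mu^{2^{e-1-j}}t\in T$, which is false. Hence $T\subseteq\Omega_{j+1}$, and Lemma~\ref{lem:C3} applies again.

\smallskip
Conversely, assume that none of (a), (b) and (c) holds. We construct a nontrivially unstable circulant graph without Wilson type. The two constructions extend the graph of order $24$ in~\cite{QXZ} and the graphs of order $2p^2$ in~\cite[Section~3]{HMM1}, respectively. Both graphs below are connected, since $1\in S$.

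\smallskip
\textit{Case 1}: $k\geqslant3$ and $m>1$.
\smallskip

Let $y\in\ZZ_n$ have odd prime order, and put
\[
S=(\{\pm y\}+\{0,\pm n/4\})\cup(\{\pm1\}+\langle n/4\rangle).
\]
Then (U.2) holds, so $\Gamma$ is unstable. We have $S\cap\Omega_0=\{\pm y\}$ and $S\cap\Omega_1=\emptyset$. Hence $y$ satisfies the hypothesis of Lemma~\ref{lem:notW}. Condition (C.4) fails because $S$ has an element of odd order and $S+b$ has none.

\smallskip
\textit{Case 2}: $k\in\{1,2\}$, $p^2\mid m$ for some prime $p$, and either $p\equiv1\pmod4$ or $m$ has a prime divisor $q\neq p$.
\smallskip

If $p\equiv1\pmod4$, put $w=p$ and choose $u$ with $u^2\equiv-1\pmod p$. Otherwise put $w=pq$ and choose $u$ with $u\equiv-1\pmod p$ and $u\equiv1\pmod q$. In both cases $w$ divides $n/(2p)$, $u^2\equiv\pm1\pmod w$ and $u\not\equiv\pm1\pmod w$. Let $y\in\ZZ_n$ have order $w$, and put
\[
S_0=\{\pm1\}+\langle n/(2p)\rangle,\qquad S=\{\pm y\}\cup\{\pm uy+b\}\cup S_0.
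\]
The elements of $S_0$ are precisely the elements of $S$ whose order is divisible by $p^2$.

Let $\tau$ be the generalized multiplier that multiplies the highest digit of the $p$-component by $u$ and leaves everything else unchanged. For all $x$ we have $\tau(x)-x\in\langle n/p\rangle$, $\tau(x+y)=\tau(x)+uy$ and $\tau(x+b)=\tau(x)+b$. Therefore
\[
\tau(x+S)-\tau(x)=\{\pm uy\}\cup\{\pm y+b\}\cup S_0=S+b.
\]
So (U.3) holds and $\Gamma$ is unstable.

The only elements of $S\setminus S_0$ of odd order are $\pm y$. Moreover $y+b\notin S$, and $y+n/4\notin S$ if $k=2$. Hence $y$ satisfies the hypothesis of Lemma~\ref{lem:notW}. Finally, suppose that $vS=S+b$ for a unit $v$. Comparing orders gives $vS_0=S_0$ and $vy=\pm uy$. The first equation implies $v\equiv\pm1\pmod{n/(2p)}$, and so $v\equiv\pm1\pmod w$. This contradicts the second equation. Thus (C.4) fails, and the proof is complete.
\end{proof}

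\begin{thebibliography}{99}

\bibitem{Bychawski}
B. Bychawski, Classification of unstable circulants of square-free order, arXiv:2410.00701.

\bibitem{EPnormal}
S. Evdokimov and I. Ponomarenko, Characterization of cyclotomic schemes and normal Schur rings over a cyclic group,
\textit{St. Petersburg Math. J.} 14 (2003), 189--221.

\bibitem{EPiso}
S. Evdokimov and I. Ponomarenko, Circulant graphs: recognizing and isomorphism testing in polynomial time,
\textit{St. Petersburg Math. J.} 15 (2004), 813--835.

\bibitem{EPschur}
S. Evdokimov and I. Ponomarenko, Schurity of S-rings over a cyclic group and generalized wreath product of permutation groups,
\textit{St. Petersburg Math. J.} 24 (2013), 431--460; arXiv:1012.5393.

\bibitem{EPcoset}
S. Evdokimov and I. Ponomarenko, Coset closure of a circulant S-ring and schurity problem, arXiv:1404.5826.

\bibitem{FH}
B. Fernandez and A. Hujdurovi\'c, Canonical double covers of circulants,
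\textit{J. Combin. Theory Ser. B} 154 (2022), 49--59.

\bibitem{HK}
A. Hujdurovi\'c and I. Kov\'acs, Stability of Cayley graphs and Schur rings,
\textit{Electron. J. Combin.} 32 (2025).

\bibitem{HMM1}
A. Hujdurovi\'c, \DJ. Mitrovi\'c and D. W. Morris, On automorphisms of the double cover of a circulant graph,
\textit{Electron. J. Combin.} 28 (2021), no. 4, Paper 4.43.

\bibitem{HMM2}
A. Hujdurovi\'c, \DJ. Mitrovi\'c and D. W. Morris, Automorphisms of the double cover of a circulant graph of valency at most 7,
\textit{Algebr. Comb.} 6 (2023), no. 5, 1235--1271.

\bibitem{LM}
K. H. Leung and S. H. Man, On Schur rings over cyclic groups, II,
\textit{J. Algebra} 183 (1996), 273--285.

\bibitem{MSZ}
D. Maru\v{s}i\v{c}, R. Scapellato and N. Zagaglia Salvi, A characterization of particular symmetric $(0,1)$ matrices,
\textit{Linear Algebra Appl.} 119 (1989), 153--162.

\bibitem{Morris}
D. W. Morris, On automorphisms of direct products of Cayley graphs on abelian groups,
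\textit{Electron. J. Combin.} 28 (2021), no. 3, Paper 3.5.

\bibitem{Muzychuk}
M. Muzychuk, A solution of the isomorphism problem for circulant graphs,
\textit{Proc. London Math. Soc.} 88 (2004), 1--41.

\bibitem{QXZ}
Y.-L. Qin, B. Xia and S. Zhou, Stability of circulant graphs,
\textit{J. Combin. Theory Ser. B} 136 (2019), 154--169.

\bibitem{RWX}
G. Rao, Y. Wang and B. Xia, On the automorphism group of direct product of digraphs, arXiv:2606.22947.

\bibitem{Wielandt}
H. Wielandt, \textit{Finite Permutation Groups}, Academic Press, 1964.

\bibitem{Wilson}
S. Wilson, Unexpected symmetries in unstable graphs,
\textit{J. Combin. Theory Ser. B} 98 (2008), no. 2, 359--383.

\bibitem{Zhang}
J. Zhang, Graph product and the stability of circulant graphs, arXiv:2504.05721.

\end{thebibliography}
\end{document}
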